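# A short proof of almost sure global well-posedness for the viscous quintic wave equation on the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuan, Oh and Čanić proved that the defocusing quintic viscous wave equation on $\mathbb R^2$ is almost surely globally well-posed for Wiener-randomized data in $H^s\times H^{s-1}$, $s>-1/5$. We give a short, self-contained proof. It rests on one pointwise bound for the symbol of the propagator, the embedding $H^1\subset L^{10}$, the monotonicity of the energy, and one moment estimate. The same proof covers the endpoint $s=-1/5$ and needs only bounded tenth moments of the random coefficients.

## 1. Introduction

### 1.1. Setting

Let $D=\sqrt{-\Delta}$ and consider

$$
\partial_t^2u-\Delta u+D\partial_tu+u^5=0\quad\text{on }[0,\infty)\times\mathbb R^2,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1). \tag{1}
$$

Data and solutions are real-valued. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^2)$, and

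$$
\langle\xi\rangle=(1+|\xi|^2)^{1/2},\qquad \mathcal H^s=H^s\times H^{s-1},\qquad \vec u=(u,\partial_tu),\qquad X_T=L^5([0,T];L^{10}(\mathbb R^2)).
$$

The solution of $y''+|\xi|y'+|\xi|^2y=0$ with $y(0)=0$, $y'(0)=1$ is

$$
w(t,\xi)=e^{-t|\xi|/2}\,\frac{\sin(\frac{\sqrt3}2t|\xi|)}{\frac{\sqrt3}2|\xi|}.
$$

The free wave $z(t)=V(t)(u_0,u_1)$ and the Duhamel operator $K$ are therefore given by

$$
\hat z=(\partial_tw+|\xi|w)\,\hat u_0+w\,\hat u_1,\qquad \widehat{KF}(t,\xi)=\int_0^tw(t-\tau,\xi)\hat F(\tau,\xi)\,d\tau. \tag{2}
$$

As in [KOC], we read (1) in Duhamel form. A *solution on $[0,T]$* is a function $u\in X_T$ such that

$$
u=z-K(u^5).
$$

Note that $u\in X_T$ means exactly that $u^5\in L^1([0,T];L^2)$. A *global solution* is a solution on every $[0,T]$.

**Randomization.** Fix a smooth function $\psi$ supported in $[-1,1]^2$, with $\psi(-\xi)=\overline{\psi(\xi)}$ and $\sum_{n\in\mathbb Z^2}\psi(\xi-n)=1$. Let $\Pi_n$ be the Fourier multiplier with symbol $\psi(\xi-n)$. The Wiener randomization of $(u_0,u_1)$ is

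$$
u_j^\omega=\sum_{n\in\mathbb Z^2}g_{n,j}(\omega)\,\Pi_nu_j,\qquad j=0,1,
$$

where $g_{-n,j}=\overline{g_{n,j}}$. Write $\mathbb Z^2=\{0\}\sqcup\Lambda\sqcup(-\Lambda)$. We assume that the real variables $g_{0,j}$, $\operatorname{Re}g_{n,j}$, $\operatorname{Im}g_{n,j}$ ($n\in\Lambda$, $j=0,1$) are independent with mean zero, and that

$$
M:=\sup_{n,j}\mathbb E|g_{n,j}|^{10}<\infty. \tag{3}
$$

The uniform sub-Gaussian bound assumed in [KOC] implies (3), because $x^{10}\le 10!\cosh x$. We put $z^\omega(t)=V(t)(u_0^\omega,u_1^\omega)$.

### 1.2. The result

**Theorem.** *Let $s\ge-\frac15$ and $(u_0,u_1)\in\mathcal H^s$. Almost surely, equation (1) with data $(u_0^\omega,u_1^\omega)$ has a global solution*

$$
u=z^\omega+v,\qquad \vec v\in C([0,\infty);\mathcal H^1),
$$

*and for every $T>0$ it is the only solution in $X_T$.*

The proof has a deterministic half and a probabilistic half.

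**Proposition A.** *Let $(u_0,u_1)\in\mathcal H^s$ for some $s\in\mathbb R$, and suppose that its free wave $z$ belongs to $X_1$. Then (1) has a global solution $u=z+v$ with $\vec v\in C([0,\infty);\mathcal H^1)$, unique in every $X_T$.*

**Proposition B.** *For $T>0$ and $(u_0,u_1)\in\mathcal H^{-1/5}$,*

$$
\mathbb E\|z^\omega\|_{X_T}^5\lesssim\|(u_0,u_1)\|_{\mathcal H^{-1/5}}^5 .
$$

Implicit constants depend only on $T$, $\psi$ and $M$. By Proposition B, the hypothesis of Proposition A holds almost surely, and the Theorem follows. Section 5 checks that the Theorem contains both main theorems of [KOC].

### 1.3. Previous work

Kuan and Čanić [KC] derived (1) as a model of fluid–structure interaction. They proved norm inflation for $0<s<1/2$ and almost sure local well-posedness for $s>-1/6$. De Roubin and Okamoto [dRO] proved norm inflation for $s<0$.

The best previous result that I know for Wiener-randomized data is due to Kuan, Oh and Čanić [KOC, Theorems 1.1 and 1.3]. It gives almost sure local and global well-posedness for $s>-1/5$ with sub-Gaussian coefficients. Their local theory uses Strichartz estimates, a Schauder estimate for the Poisson kernel, and large deviation bounds. Their global theory bounds the energy of $v=u-z^\omega$ by the method of Oh and Pocovnicu [OP]. That method requires an integration by parts in time, a Littlewood–Paley analysis of $v^5$, and $L^\infty_t$ probabilistic estimates for $z^\omega$ and $\partial_tz^\omega$.

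The simplest route previously indicated, to my knowledge, is a remark of Liu [L, Remark 1.4(iii)] on the analogous problem on $\mathbb T^2$, with power $p$ and $s>-1/p$. He observes that globalization is much simpler than for his stochastically forced equation, because the free wave is smooth for $t>0$. He omits the details. The local theory he refers to still uses Schauder estimates and both deterministic and probabilistic Strichartz estimates. In [L, Remark 1.2(iii)] he also notes that Strichartz and Schauder estimates allow a contraction directly in a space $L^q_tL^r_x$.

### 1.4. What is new

We use Liu's smoothing observation, in the form that $u$ itself has finite energy at positive times. This removes the Oh–Pocovnicu argument. The following simplifications go beyond both [KOC] and Liu's outline.

1. **No deterministic Strichartz estimate and no $L^p$–$L^q$ Schauder estimate is used.** The Duhamel term lies in the energy space from time zero, so Sobolev's inequality closes the contraction. The intermediate space $H^{3/5+}$ and the later gain of regularity for $v$ disappear.
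2. **Probability is used once, to show that one number is finite.** No tail estimate, probabilistic estimate for $\partial_tz^\omega$, or Borel–Cantelli argument is needed.
3. **The energy inequality is proved directly for the solution at hand.** No approximating nonlinear problems are needed.

The statement is also stronger than that of [KOC]. It includes $s=-1/5$, assumes only (3), and gives uniqueness in a larger class.

The individual tools are standard. Local theory for this equation by Sobolev's inequality, for $\mathcal H^1$ data, appears in Liu and Oh [LO]. The lemma in Section 4 is the usual Khinchin–Minkowski–Bernstein argument of [BT, ZF, LM, BOP]. No result from the cited papers is used in the proofs.

## 2. The linear equation

From the formula for $w$ and $|\sin\theta|\le\min(1,|\theta|)$ we have

$$
|w|\le te^{-t|\xi|/2},\qquad |\xi||w|\le\tfrac2{\sqrt3}e^{-t|\xi|/2},\qquad |\partial_tw|\le\tfrac2{\sqrt3}e^{-t|\xi|/2}.
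$$

Since $\langle\xi\rangle\le1+|\xi|$, it follows that

$$
\langle\xi\rangle|w(t,\xi)|+|\partial_tw(t,\xi)|\lesssim e^{-t\langle\xi\rangle/2},\qquad 0\le t\le T. \tag{4}
$$

We need two consequences. In both, continuity and differentiability in time follow from (4) by dominated convergence.

**The free wave has finite energy at positive times.** By (2) and the equation for $w$, we have $\partial_t\hat z=-|\xi|^2w\,\hat u_0+\partial_tw\,\hat u_1$. Hence, for $0\le t\le T$,

$$
|\hat z|+\langle\xi\rangle^{-1}|\partial_t\hat z|\lesssim e^{-t\langle\xi\rangle/2}\,b(\xi),\qquad b:=|\hat u_0|+\langle\xi\rangle^{-1}|\hat u_1|. \tag{5}
$$

So for data in any $\mathcal H^s$ we have $\vec z\in C([0,\infty);\mathcal H^s)\cap C((0,\infty);\mathcal H^1)$.

**The Duhamel term has finite energy at all times.** Let $F\in L^1([0,T];L^2)$. Since $w(0,\xi)=0$, the derivative $\partial_tKF$ is given by the integral in (2) with $\partial_tw$ in place of $w$. By (4), Plancherel's theorem and Minkowski's inequality, $(KF,\partial_tKF)\in C([0,T];\mathcal H^1)$ and

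$$
\|KF(t)\|_{10}\lesssim\|(KF,\partial_tKF)(t)\|_{\mathcal H^1}\lesssim\int_0^t\|F(\tau)\|_2\,d\tau. \tag{6}
$$

The first inequality is the Sobolev embedding $H^1(\mathbb R^2)\subset L^{10}(\mathbb R^2)$.

## 3. Proof of Proposition A

Since $z\in X_1$ and $z\in C((0,\infty);H^1)$, we have $z\in X_T$ for every $T$. By Section 2, any solution $u=z+v$ on $[0,T]$ satisfies

$$
\vec v\in C([0,T];\mathcal H^1),\qquad \vec u\in C((0,T];\mathcal H^1). \tag{7}
$$

Combining (6), the inequality $|\alpha^5-\beta^5|\le5(\alpha^4+\beta^4)|\alpha-\beta|$ and Hölder's inequality, we find a constant $A_T$ such that

$$
\|K(u^5-\tilde u^5)(t)\|_{10}\le A_T\int_0^t\big(\|u\|_{10}^4+\|\tilde u\|_{10}^4\big)\|u-\tilde u\|_{10}\,d\tau \tag{8}
$$

for all $u,\tilde u\in X_T$ and $t\le T$.

**Step 1: solutions are unique.** If $u,\tilde u$ are solutions on $[0,T]$, then $u-\tilde u=-K(u^5-\tilde u^5)\in C([0,T];L^{10})$. The weight $\|u\|_{10}^4+\|\tilde u\|_{10}^4$ is integrable on $[0,T]$. So (8) and Gronwall's inequality give $u=\tilde u$.

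**Step 2: a solution on $[0,T]$ extends to a longer interval.** We allow $T=0$, in which case the assertion is local existence.

Extend $u$ by zero for $t>T$ and put $f=z-K(u^5)$. By (6), $f\in X_{T+1}$. Let $J=(T,T+\eta]$ with $0<\eta\le1$. Let $B$ be the closed unit ball of $Y=L^5(J;L^{10})$, whose elements we extend by zero outside $J$. Define

$$
\Phi(h)=\mathbf 1_J\,\big(f-K(h^5)\big).
$$

By (8) and Hölder's inequality in time,

$$
\|\Phi(h)-\Phi(\tilde h)\|_Y\le2A_{T+1}\,\eta^{1/5}\,\|h-\tilde h\|_Y\qquad(h,\tilde h\in B).
$$

Choose $\eta$ so small that $2A_{T+1}\eta^{1/5}\le\frac12$ and $\|\Phi(0)\|_Y=\|f\|_Y\le\frac12$. Then $\Phi$ maps $B$ to itself and is a contraction, so it has a fixed point $h$.

The functions $u$ and $h$ have disjoint time supports, so $(u+h)^5=u^5+h^5$. Also $K(h^5)=0$ on $[0,T]$. Hence $u+h$ is a solution on $[0,T+\eta]$.

**Step 3: the energy of a solution on $[0,T]$ is nonincreasing on $(0,T]$.** By (7), the energy

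$$
E(t)=\tfrac12\|\partial_tu(t)\|_2^2+\tfrac12\|\nabla u(t)\|_2^2+\tfrac16\|u(t)\|_6^6
$$

is finite for $0<t\le T$. Put $F=-u^5\in L^1([0,T];L^2)$. For almost every $\xi$, the function $\hat F(\cdot,\xi)$ is integrable, and by (2) the function $y=\hat u(\cdot,\xi)$ solves

$$
y''+|\xi|y'+|\xi|^2y=\hat F, \tag{9}
$$

with $y'$ absolutely continuous. Therefore

$$
\tfrac12\tfrac d{dt}\big(|y'|^2+|\xi|^2|y|^2\big)=-|\xi||y'|^2+\operatorname{Re}\big(\hat F\,\overline{y'}\big)\le\operatorname{Re}\big(\hat F\,\overline{y'}\big).
$$

Integrate over $[a,t]\subset(0,T]$ and over $\xi$. Fubini's theorem applies because $\partial_tu\in C([a,t];L^2)$, and Plancherel's theorem gives

$$
\Big[\tfrac12\|\partial_tu\|_2^2+\tfrac12\|\nabla u\|_2^2\Big]_a^t\le-\int_a^t\!\!\int_{\mathbb R^2} u^5\,\partial_tu\,dx\,d\tau=-\Big[\tfrac16\|u\|_6^6\Big]_a^t .
$$

To justify the last equality, write

$$
\frac{u(\tau')^6-u(\tau)^6}{\tau'-\tau}=\frac{u(\tau')-u(\tau)}{\tau'-\tau}\cdot\sum_{k=0}^5u(\tau')^k\,u(\tau)^{5-k}.
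$$

By (7), $u\in C^1((0,T];L^2)\cap C((0,T];L^{10})$. So as $\tau'\to\tau$, the two factors converge in $L^2$ to $\partial_tu(\tau)$ and $6u(\tau)^5$. We have proved that $E(t)\le E(a)$.

**Step 4: the solution is global.** Let $T^*$ be the supremum of the times $T$ for which a solution on $[0,T]$ exists. By Step 2, $T^*>0$. By Step 1, these solutions are restrictions of a single function $u$ on $[0,T^*)$.

Suppose that $T^*<\infty$, and fix $a\in(0,T^*)$. For $a\le t<T^*$, Step 3 bounds $\|\nabla u(t)\|_2$ and $\|\partial_tu(t)\|_2$ by $\sqrt{2E(a)}$. Consequently

$$
\|u(t)\|_2\le\|u(a)\|_2+T^*\sqrt{2E(a)}.
$$

Thus $u$ is bounded in $H^1\subset L^{10}$ on $[a,T^*)$. Since $u\in X_a$, we obtain $u\in X_{T^*}$, so $u$ is a solution on $[0,T^*]$. Step 2 extends it beyond $T^*$, a contradiction.

Hence $T^*=\infty$, and (7) gives the regularity of $v$. $\qquad\blacksquare$

## 4. Proof of Proposition B

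Fix $j$ and write $g_n=g_{n,j}$ and $f^\omega=\sum_ng_n\Pi_nf$. At each $\xi$ at most nine of the numbers $\psi(\xi-n)$ are nonzero, so

$$
\mathbb E\Big(\sum_n|g_n\psi(\xi-n)|\Big)^2\lesssim1
$$

uniformly in $\xi$. By Tonelli's theorem and dominated convergence, if $f\in H^s$, then the series for $f^\omega$ converges almost surely in $H^s$. In particular, randomized $\mathcal H^s$ data lie in $\mathcal H^s$ almost surely.

**Lemma.** *For real $f\in L^2(\mathbb R^2)$ we have $\mathbb E\|f^\omega\|_{10}^{10}\lesssim\|f\|_2^{10}$.*

*Proof.* Let $\gamma_k$ be finitely many independent real variables with mean zero and $\mathbb E\gamma_k^{10}\le M$. For real numbers $a_k$ we have Khinchin's inequality

$$
\mathbb E\Big(\sum_ka_k\gamma_k\Big)^{10}\lesssim\Big(\sum_ka_k^2\Big)^5. \tag{10}
$$

Indeed, expand the power and group the terms by the partition of the ten factors into blocks with equal index. A term with a block of size one has expectation zero. A partition with block sizes $m_1,\dots,m_r\ge2$ contributes at most

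$$
M\prod_{i=1}^r\sum_k|a_k|^{m_i}\le M\Big(\sum_ka_k^2\Big)^5 .
$$

Summing over the finitely many partitions gives (10).

By Fatou's lemma, it suffices to prove the lemma for the partial sums over $|n|\le N$, uniformly in $N$. Put $f_n=\Pi_nf$. Since $f_{-n}=\overline{f_n}$,

$$
\sum_{|n|\le N}g_nf_n=g_0f_0+2\sum_{n\in\Lambda,\ |n|\le N}\big(\operatorname{Re}g_n\operatorname{Re}f_n-\operatorname{Im}g_n\operatorname{Im}f_n\big).
$$

Apply (10) at each $x$, integrate in $x$, and use the triangle inequality in $L^5$:

$$
\mathbb E\Big\|\sum_{|n|\le N}g_nf_n\Big\|_{10}^{10}\lesssim\Big\|\sum_n|f_n|^2\Big\|_5^5\le\Big(\sum_n\|f_n\|_{10}^2\Big)^5 .
$$

The function $\hat f_n$ is supported in a square of area $4$. So $\|f_n\|_\infty\lesssim\|\hat f_n\|_1\lesssim\|f_n\|_2$, and hence $\|f_n\|_{10}\lesssim\|f_n\|_2$. Finally, $\sum_n\|f_n\|_2^2\lesssim\|f\|_2^2$ by Plancherel's theorem. $\qquad\square$

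Randomization commutes with Fourier multipliers. So for $t>0$, $z^\omega(t)$ is the sum of the randomizations of the two real $L^2$ functions $V(t)(u_0,0)$ and $V(t)(0,u_1)$. The Lemma and (5) give, for $0<t\le T$,

$$
\mathbb E\|z^\omega(t)\|_{10}^5\le\big(\mathbb E\|z^\omega(t)\|_{10}^{10}\big)^{1/2}\lesssim\Big(\int e^{-t\langle\xi\rangle}b(\xi)^2\,d\xi\Big)^{5/2}.
$$

Integrate in $t$ and apply Minkowski's inequality in $L^{5/2}_t$:

$$
\big(\mathbb E\|z^\omega\|_{X_T}^5\big)^{2/5}\lesssim\int\big\|e^{-t\langle\xi\rangle}\big\|_{L^{5/2}_t(0,\infty)}\,b(\xi)^2\,d\xi\lesssim\int\langle\xi\rangle^{-2/5}\,b(\xi)^2\,d\xi\lesssim\|(u_0,u_1)\|_{\mathcal H^{-1/5}}^2 .
$$

This proves Proposition B, and with it the Theorem. $\qquad\blacksquare$

## 5. The statements of Kuan, Oh and Čanić

Let $\Sigma$ be the event that $(u_0^\omega,u_1^\omega)\in\mathcal H^s$ and $z^\omega\in X_1$. We have shown that $\mathbb P(\Sigma)=1$ and that the conclusions of the Theorem hold on $\Sigma$.

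**The local theorem** [KOC, Theorem 1.1]. For $s>-1/5$ and small $T$, it asserts existence and uniqueness in

$$
z^\omega+\big(C([0,T];H^{s_0})\cap L^{5+\delta}([0,T];L^{10})\big), \tag{11}
$$

with $s_0$ slightly above $3/5$ and $\delta>0$ small. This is to hold on an event $\Omega_T$ satisfying

$$
\mathbb P(\Omega_T^c)<C\exp\big(-c\,T^{-\gamma}\|(u_0,u_1)\|_{\mathcal H^s}^{-2}\big).
$$

Take $\Omega_T=\Sigma$ for every $T$, so that $\mathbb P(\Omega_T^c)=0$. Our solution belongs to (11) for every $s_0\le1$ and $\delta>0$, because $v\in C([0,T];H^1)$. It is unique there, because on $\Sigma$ the class (11) is contained in $X_T$.

**The global theorem** [KOC, Theorem 1.3]. It asserts that almost surely there is a global solution in $z^\omega+C([0,\infty);H^{s_0})$ for some $s_0>3/5$. We have this for every $s_0\le1$.

It also asserts that each $t_0\ge0$ lies in an interval on which the solution is unique in the analogue of (11). In fact any compact interval $[a,a+T]\subset[0,\infty)$ will do. By (9), $u(a+\cdot)$ is a solution on $[0,T]$ with data $\vec u(a)$. Step 1 applies to arbitrary data. So $u$ is the only solution in $L^5([a,a+T];L^{10})$ with these data at time $a$, and this space contains the analogue of (11).

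## 6. A by-product: continuous dependence

This section is not needed above. In [KOC], probabilistic continuous dependence for $s>-1/5$ is stated as an expectation, without proof. The estimates above give continuity in probability, including at the endpoint.

**Corollary.** *Suppose that a sequence of data converges to $(u_0,u_1)$ in $\mathcal H^{-1/5}$, and randomize all the data with the same coefficients. Then, for every $T$, the corresponding solutions $z_k^\omega+v_k$ satisfy $z_k^\omega\to z^\omega$ in $X_T$ and $\vec v_k\to\vec v$ in $C([0,T];\mathcal H^1)$, both in probability.*

*Proof.* By linearity and Proposition B, $\varepsilon_k:=\|z_k^\omega-z^\omega\|_{X_T}\to0$ in probability. Fix $k$ and an $\omega$ for which both solutions exist and $\varepsilon_k\le1$. Put $\tilde u=z_k^\omega+v_k$ and $\rho(t)=\|\vec v_k(t)-\vec v(t)\|_{\mathcal H^1}$. Then $\rho$ is continuous and $\rho(0)=0$. As in (8), estimate (6) gives

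$$
\rho(t)\lesssim\int_0^t\big(\|u\|_{10}^4+\|\tilde u\|_{10}^4\big)\big(\|z_k^\omega-z^\omega\|_{10}+\rho\big)\,d\tau .
$$

As long as $\rho\le1$ on $[0,t]$, we have $\|\tilde u\|_{X_t}\le\|u\|_{X_T}+1+CT^{1/5}$. Hölder's and Gronwall's inequalities then give $\rho(t)\le L\varepsilon_k$, where $L\ge1$ depends only on $T$ and $\|u\|_{X_T}$.

If $L\varepsilon_k<1$, then by continuity $\rho$ never reaches $1$, so $\rho\le L\varepsilon_k$ on all of $[0,T]$. Since $L$ is almost surely finite and does not depend on $k$, $L\varepsilon_k\to0$ in probability. $\qquad\blacksquare$
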